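\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\sA}{\mathsf A}
\newcommand{\se}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Optimal entropy remainders in interpolation inequalities]{Optimal entropy remainders in Gagliardo-Nirenberg-Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much relative entropy is controlled by the deficit in the Gagliardo-Nirenberg-Sobolev inequalities of Del Pino and Dolbeault. Under the second moment normalization of Dolbeault and Toscani, we identify the optimal constant and the optimal remainder function. A bound on a moment of order $k>2$ produces an additional remainder. We find its optimal exponent for every $k$, including the case of Sobolev's inequality, and its exact asymptotic constant for every $k$ but one. We also obtain the exact asymptotics of the best constant in the linear stability estimate under a tail condition. The method consists in cutting a function along a multiple of the optimal profile. The lower part obeys a spectral gap inequality, and the upper part obeys the interpolation inequality itself.
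\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:Intro}

Let $d\ge2$ and $p>1$, with $p\le d/(d-2)$ if $d\ge3$. The exponent $p$ is \emph{critical} if $p=d/(d-2)$ and \emph{subcritical} otherwise. We set
\[
n:=\frac{4p}{p-1}\,,\quad N:=n-d\,,\quad\gamma:=1-\frac2N\,,\quad\nu:=\frac{N-d}d\,,\quad b:=d-p\,(d-2)\,.
\]
Then $N>2$ and $N\ge d$, and $\nu$ and $b$ vanish only in the critical case. Integrals are taken on $\R^d$ with respect to Lebesgue's measure unless otherwise indicated. Let
\[
P:=1+|x|^2\,,\quad g:=P^{-\frac1{p-1}}\,,\quad B:=g^{2p}=P^{-\frac n2}\,,\quad M_*:=\int B\,,\quad\Theta_*:=\int|x|^2B\,.
\]
We denote by $\cH$ the set of nonnegative functions $f\in\mathrm L^{p+1}\cap\mathrm L^{2p}(\R^d)$ with $\nabla f\in\mathrm L^2(\R^d)$. The sign is no restriction, as $f$ can be replaced by $|f|$. Define
\[
M[f]:=\int f^{2p},\quad E[f]:=\int f^{p+1},\quad G[f]:=(p-1)^2\!\int|\nabla f|^2,\quad\cJ[f]:=G[f]+\tfrac{4b}{p+1}\,E[f]\,.
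\]
The Gagliardo-Nirenberg-Sobolev inequality of \cite{DD}, which is the Sobolev inequality of \cite{Au,Ta} when $p$ is critical, can be written as
\begin{equation}\label{GNS}
\delta[f]:=\cJ[f]-K\,M[f]^\gamma\ge0\,,\qquad K:=\tfrac4\gamma\,M_*^{1-\gamma}\,,
\end{equation}
with equality for $f=g$. The optimal functions of its scale invariant form make up the manifold $\mathfrak M$ of all functions $(a+c\,|x-y|^2)^{-1/(p-1)}$ with $a,c>0$ and $y\in\R^d$. The distance to $\mathfrak M$ is measured by the \emph{relative entropy}
\[
\cR[f]:=\inf_{h\in\mathfrak M}\cR[f|h]\,,\qquad\cR[f|h]:=\int\Big[h^{1-p}\big(f^{2p}-h^{2p}\big)-\tfrac{2p}{p+1}\big(f^{p+1}-h^{p+1}\big)\Big]\,.
\]
By a translation, a dilation and a multiplication by a constant, any nonzero $f\in\cH$ such that $f^{2p}$ has a finite second moment can be brought into
\[
\cN:=\Big\{f\in\cH\,:\,\int(1,x,|x|^2)\,f^{2p}=(M_*,0,\Theta_*)\Big\}\,.
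\]
On $\cN$, the functional $\cR$ takes its values in $[0,R_*)$, where $R_*:=n\,\Theta_*/d$. For $t$ in this interval, let
\[
\se(t):=1-\frac t{R_*}\,,\quad\varphi(t):=4\,\Theta_*\Big(\se(t)^{-\nu}-1-\frac{\nu\,t}{R_*}\Big)\,,\quad C_*:=\frac{2N\,(N-d)\,(N-2)}{d\,n^2\,M_*}\,.
\]
In these variables, the main result of J.~Dolbeault and G.~Toscani, \cite[Theorem~1]{DT13}, is the inequality $\delta[f]\ge\frac dn\,C_*\,\cR[f]^2$ for subcritical $p$; see Appendix~\ref{Sec:App}. They left the optimal constant open. Our first result determines it.

\begin{theorem}\label{Thm:1}
For any $t\in(0,R_*)$, we have
\[
\inf\big\{\delta[f]\,:\,f\in\cN,\ \cR[f]=t\big\}=\varphi(t)\,.
\]
If $p$ is subcritical, the inequality $\delta[f]\ge C_*\,\cR[f]^2$ therefore holds on $\cN$, and both its exponent and its constant are optimal. If $p$ is critical, no positive function of $\cR$ bounds $\delta$ from below on $\cN$.
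\end{theorem}

The lower bound $\delta\ge\varphi(\cR)$ was proved in \cite[Section~4]{DT16}. What is new is that it cannot be improved at any level $t$. To go further, one needs more than a second moment. For $k>2$, consider the \emph{excess moment}
\[
\cA_k[f]:=\int|x|^k\,\big(f^{2p}-B\big)_+\,.
\]
It is bounded by the ordinary moment of order $k$, and remains meaningful if $k\ge N$, when this moment is infinite for $B$. The best remainder that can be added to $\varphi$ is
\[
\Psi_k(t,A):=\inf\big\{\delta[f]-\varphi(t)\,:\,f\in\cN,\ \cR[f]=t,\ \cA_k[f]\le A\big\}\,.
\]
It will be described in terms of
\begin{equation}\label{omega}
s(t):=\Theta_*\big(1-\se(t)^{n/d}\big)\,,\quad\eps_*(t,A):=\Big(\frac{s(t)^k}{A^2}\Big)^{\frac1{k-2}}\,,\quad\omega_k(t,A):=K\,\se(t)^{-\nu}\,\eps_*(t,A)^\gamma
\end{equation}
and of the spectral constant
\begin{equation}\label{tau}
\tau_*:=\frac{4\,\Lambda_*}n-4\,,\qquad\Lambda_*:=\begin{cases}(N+2)^2/4&\text{if }N\le6\,,\\4\,(N-2)&\text{if }6\le N\le d+4\,,\\2\,n&\text{if }N\ge d+4\,.\end{cases}
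\end{equation}
The following theorem is the central result of the paper.

\begin{theorem}\label{Thm:2}
Let $p$ be subcritical or critical, $k>2$ and $\alpha:=\gamma\,k/(k-2)$.
\begin{enumerate}
\item[(i)] There is a constant $\kappa>0$, depending only on $p$, $d$ and $k$, such that for any $f\in\cN\setminus\{g\}$,
\[
\delta[f]\ge\varphi\big(\cR[f]\big)+\kappa\,\min\Big\{\cR[f]\,,\ \cA_k[f]^{-\frac{2\gamma}{k-2}}\,\cR[f]^\alpha\Big\}\,.
\]
\item[(ii)] For any $A>0$, as $t\to0_+$,
\[
\Psi_k(t,A)\sim K\,A^{-\frac{2\gamma}{k-2}}\,t^\alpha\quad\text{if }k<N\,,\qquad\Psi_k(t,A)\sim\tau_*\,t\quad\text{if }k>N\,.
\]
If $k=N$, the ratio $\Psi_k(t,A)/t$ stays between two positive constants.
\item[(iii)] For any $t\in(0,R_*)$, we have $\Psi_k(t,A)\sim\omega_k(t,A)$ as $A\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
Let $k>2$ and $A>0$. The smallest $\beta$ such that $\delta\ge c\,\cR^\beta$ holds on $\{f\in\cN:\cA_k[f]\le A\}$ for some $c>0$ is $\max\{1,\alpha\}$ if $p$ is critical. If $p$ is subcritical, it is
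\[
\beta=2\ \text{ if }k\le\tfrac{4N}{N+2}\,,\qquad\beta=\tfrac{(N-2)\,k}{N\,(k-2)}\ \text{ if }\tfrac{4N}{N+2}\le k\le N\,,\qquad\beta=1\ \text{ if }k\ge N\,.
\]
\end{corollary}

Linear estimates were obtained by M.~Bonforte, J.~Dolbeault, B.~Nazaret and N.~Simonov in \cite{BDNS}, with a constructive constant, under a bound on
\[
\sA[f]:=\sup_{r>0}\,r^N\int_{|x|>r}f^{2p}\,.
\]
For normalized functions, we can compute the asymptotics of the best constant in their estimate.

\begin{theorem}\label{Thm:3}
Let $p$ be subcritical and let $\zeta(A)$ be the largest constant such that $\delta[f]\ge\zeta(A)\,\cR[f]$ for any $f\in\cN$ with $\sA[f]\le A$. Then $\zeta(A)\sim K\,A^{-2/N}$ as $A\to\infty$.
\end{theorem}

Let us compare these statements with earlier work. Stability in Sobolev's inequality goes back to G.~Bianchi and H.~Egnell \cite{BE}, and was made explicit in \cite{DEFFL}. For subcritical exponents, E.~Carlen and A.~Figalli \cite{CF}, F.~Seuffert \cite{Se} and V.~H.~Nguyen \cite{Ng} used a lifting due to D.~Bakry, which relates \eqref{GNS} to a Sobolev inequality in dimension $N$. The distances in all these papers do not see the second moment and do not control $\cR$. For the relative entropy, the closest results are the quadratic estimates of \cite{DT13,DT16} and the linear estimate of \cite{BDNS}. Corollary~\ref{Cor} fills the range between them, and Theorems~\ref{Thm:2} and~\ref{Thm:3} provide exact constants.

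Two mechanisms compete. An entropy $t$ can be created by a small deformation of $g$, at the cost $\tau_*\,t$. It can also be created by sending a small mass $\eps$ to a distance of order $\sqrt{t/\eps}$, at the cost $K\,\eps^\gamma$, and a moment bound prevents $\eps$ from being too small. Distant bumps are known to obstruct stability: see \cite{Kim,ELS} for the logarithmic Sobolev inequality and the discussion in \cite[Chapter~7]{BDNS}. Our task is to show that nothing is cheaper. For this we cut $f$ along $\lambda\,g$, an idea which is also at the heart of the local analysis in \cite{DEFFL}.

Section~\ref{Sec:Scal} deals with scalings and Section~\ref{Sec:Split} with the cutting. The key estimate, in which $\tau_*$ and $K$ appear together, is proved in Section~\ref{Sec:Spec}. Test functions are built in Section~\ref{Sec:Test}, and the main results are proved in Sections~\ref{Sec:Proofs} and~\ref{Sec:Tail}. Elementary identities between the constants are gathered in Appendix~\ref{Sec:App} and used freely. The letters $c$ and $C$ stand for positive constants which may depend on $p$, $d$, $k$ and auxiliary parameters such as $\eta$, $\theta$, $\lambda$, but never on $f$, $t$ or $A$.

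\section{Scalings and relative entropy}\label{Sec:Scal}

The dilation $f_\sigma(x):=\sigma^{-d/(4p)}f(x/\sqrt\sigma)$ preserves $M$. It multiplies the second moment of $f^{2p}$ by $\sigma$, $E$ by $\sigma^{d/n}$ and $G$ by $\sigma^{-\nu d/n}$. The scaling
\begin{equation}\label{Hom}
f\mapsto a^{\frac2{p-1}}\,f(a\,\cdot)
\end{equation}
multiplies $M$ by $a^N$, and it multiplies $G$, $E$ and the second moment by $a^{N-2}$. With $E_*:=E[g]$, the quotient
\[
Q[f]:=\frac{G[f]}{4\,\Theta_*}\Big(\frac{E[f]}{E_*}\Big)^\nu\Big(\frac{M_*}{M[f]}\Big)^{\frac{N-2}d}
\]
is invariant under both, hence also under multiplication by constants. The scale invariant form of \eqref{GNS} is $Q\ge1$.

The relative entropy can be written as
\[
\cR[f|g]=\int P\,B\,\rho(f/g)\,,\qquad\rho(v):=v^{2p}-1-\tfrac{2p}{p+1}\,(v^{p+1}-1)\ge0\,.
\]
The inequality $\cR[f|g]\ge0$ and the two scalings give the Carlson-Levin inequality
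\begin{equation}\label{CL}
E[f]\le C\,M[f]^{\frac{N-2}n}\Big(\int|x|^2f^{2p}\Big)^{\frac dn}.
\end{equation}
If $f\in\cN$ and $h\in\mathfrak M$, then $\int h^{1-p}\,(f^{2p}-B)=0$, so that $\cR[f|h]=\cR[f|g]+\cR[g|h]$. Hence
\[
\cR[f]=\cR[f|g]=R_*\,\big(1-E[f]/E_*\big)\quad\forall\,f\in\cN\,.
\]
Notice that $\frac dn\,t\le s(t)\le t$, and that $s(t)\sim t$ as $t\to0$.

\begin{lemma}\label{Lem:Resc}
Let $f\in\cN$, $t=\cR[f]$ and $\se=\se(t)$. Then
\[
\cD[f]:=\delta[f]-\varphi(t)=4\,\Theta_*\,\se^{-\nu}\,\big(Q[f]-1\big)\ge0\,.
\]
With $\sigma=\se^{-n/d}$, the function $\tilde f:=f_\sigma$ satisfies
\begin{equation}\label{Match}
\int(1,x)\,\tilde f^{2p}=(M_*,0)\,,\qquad E[\tilde f]=E_*\,,
\end{equation}
as well as $\delta[\tilde f]=\se^\nu\,\cD[f]$ and $\cR[\tilde f|g]=\sigma\,s(t)$.
\end{lemma}

\begin{proof}
We have $E[f]=\se\,E_*$, $G[f]=4\,\Theta_*\,\se^{-\nu}Q[f]$ and $\delta[f]=G[f]-4\,\Theta_*-4\,\nu\,\Theta_*\,(1-\se)$. This gives the first identity, which is the argument of \cite{DT16}. The choice of $\sigma$ yields \eqref{Match}. Therefore $\delta[\tilde f]=4\,\Theta_*\,(Q[f]-1)$ and $\cR[\tilde f|g]=\int P\,(\tilde f^{2p}-B)=(\sigma-1)\,\Theta_*=\sigma\,s(t)$.
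\end{proof}

\section{A splitting inequality}\label{Sec:Split}

The function $g$ solves
\begin{equation}\label{EL}
-\,(p-1)^2\,\Delta g=4\,p\,g^{2p-1}-2\,b\,g^p\,.
\end{equation}
By H\"older's inequality, $f^2/P=f^2g^{p-1}$ is integrable for any $f\in\cH$. This justifies the integrations by parts below, by means of cut-off functions $\chi(x/\ell)$ with $\ell\to\infty$. Given $\lambda\ge1$, we write
\[
f_1:=\min\{f,\lambda\,g\}\,,\qquad f_2:=(f-\lambda\,g)_+\,.
\]

\begin{lemma}\label{Lem:Split}
For any $f\in\cH$ and $\lambda\ge1$, we have $\cJ[f]\ge\cJ[f_1]+\cJ[f_2]$.
\end{lemma}

\begin{proof}
Since $\nabla f_1\cdot\nabla f_2=\lambda\,\nabla g\cdot\nabla f_2$ almost everywhere, \eqref{EL} gives
\[
G[f]\ge G[f_1]+G[f_2]-4\,b\,\lambda\int g^pf_2\,.
\]
From $(a+c)^{p+1}\ge a^{p+1}+(p+1)\,a^pc+c^{p+1}$ for $a,c\ge0$, we get
\[
E[f]\ge E[f_1]+E[f_2]+(p+1)\,\lambda^p\int g^pf_2\,.
\]
We conclude using $\lambda^p\ge\lambda$.
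\end{proof}

An iteration in the style of De Giorgi turns this into a bound on the upper part, with the sharp constant and without any moment assumption.

\begin{lemma}\label{Lem:DG}
For any $\eta>0$ there is $c>0$ such that, if $f\in\cH$, $M[f]=M_*$ and $\|f-g\|_{2p}\le c$, then
\[
K\,M\big[(f-3\,g)_+\big]^\gamma\le(1+\eta)\,\delta[f]\,.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem:Split} and \eqref{GNS} to $f_1$ and $f_2$. As $K\,M[f_1]^\gamma\ge\frac4\gamma\,M[f_1]$, we obtain
\[
K\,M[f_2]^\gamma\le\delta[f]+\frac4\gamma\int_{f>\lambda g}f^{2p}\,.
\]
Let $\lambda_i=3-2^{-i}$ and $\eps_i=M[(f-\lambda_i\,g)_+]$ for $i\ge0$. On $\{f>\lambda_{i+1}\,g\}$ we have $f\le6\cdot2^i\,(f-\lambda_i\,g)$, so that
\[
K\,\eps_{i+1}^\gamma\le\delta[f]+a_i\,,\qquad a_i:=\tfrac4\gamma\,6^{2p}\,4^{pi}\,\eps_i\,.
\]
If $a_i\le\eta\,\delta[f]$ for some $i$, we are done. Otherwise $\eps_{i+1}\le(C\,4^{pi}\,\eps_i)^{1/\gamma}$ for all $i$. Since $\eps_0\le\|f-g\|_{2p}^{2p}$ is small, an induction gives $\eps_i\le4^{-pi/(1-\gamma)}\,\eps_0$, and then $(f-3\,g)_+=0$.
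\end{proof}

\section{A nonlinear spectral estimate}\label{Sec:Spec}

We use the sharp Hardy-Poincar\'e inequality of \cite{DT11}, which is based on the spectrum computed in \cite{DM,BDGV}. If $w\in\mathrm L^2(P^{-1}B\,dx)$, $\nabla w\in\mathrm L^2(B\,dx)$ and $\int(1,x,|x|^2)\,w\,P^{-1}B=0$, then
\begin{equation}\label{HP}
\int|\nabla w|^2B\ge\Lambda_*\int w^2\,P^{-1}B\,,
\end{equation}
and the constant $\Lambda_*$ given by \eqref{tau} is optimal. The functions $1$, $x_i$ and $|x|^2-d/N$ are eigenfunctions of the associated operator $-P\,\Delta+n\,x\cdot\nabla$. Without the orthogonality conditions, \eqref{HP} thus holds up to an error $C\,\big|\int(1,x,P)\,w\,P^{-1}B\big|^2$. Since $\Lambda_*>2N$, we have $\tau_*>2b/p$.

Consider the functional
\[
\cL[f]:=\cJ[f]-\cJ[g]-4\,\big(M[f]-M_*\big)\,,
\]
which coincides with $\delta[f]$ if $M[f]=M_*$. For $f=g\,v$, the identity $|\nabla f|^2=g^2\,|\nabla v|^2+\nabla g\cdot\nabla(g\,v^2)$ and \eqref{EL} give
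\begin{equation}\label{GS}
\cL[f]=(p-1)^2\int g^2\,|\nabla v|^2+\tfrac{4b}{p+1}\int P\,B\,U(v)-4\int B\,V(v)\,,
\end{equation}
where
\[
U(v):=v^{p+1}-1-\tfrac{p+1}2\,(v^2-1)\,,\qquad V(v):=v^{2p}-1-p\,(v^2-1)\,.
\]
Similarly, $g^2=P^2B$ and $-P\,\nabla\cdot(B\,\nabla P)=(2N\,P-2\,n)\,B$. If $r$ is bounded, $w=P\,r$ and $\|r\|^2:=\int P\,B\,r^2$, this shows that
\begin{equation}\label{GS2}
(p-1)^2\int g^2\,|\nabla r|^2=p\,(p-1)\Big[\,\frac4n\int|\nabla w|^2B-\Big(4+\frac{2b}p\Big)\|r\|^2+8\int B\,r^2\Big]\,.
\end{equation}

\begin{lemma}\label{Lem:Low}
Let $\lambda>1$ be such that $\mu:=\lambda^{2p}$ satisfies $8\,(\mu-1)\le\tau_*-2b/p$. If $f=g\,(1+r)\in\cH$ and $f\le\lambda\,g$, then
\[
\cL[f]\ge\frac{\tau_*-8\,(\mu-1)}\mu\,\cR[f|g]-C\,|\mathbf m|^2\,,\qquad\mathbf m:=\int(1,x,P)\,B\,r\,.
\]
\end{lemma}

\begin{proof}
The functions $\rho$, $U$ and $V$ vanish at $v=1$, and
\[
\rho'(v)=\tfrac{2p}{p+1}\,v^{p-1}\,U'(v)=2\,p\,(p-1)\int_1^vv^p\,z^{p-2}\,dz\,,\quad V'(v)=4\,p\,(p-1)\int_1^vv\,z^{2p-3}\,dz\,.
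\]
For $0\le v\le\lambda$, the factor $v^{p-1}$ and both integrands are at most $\mu$. On this whole interval, down to $v=0$, we thus have
\[
\rho(v)\le\tfrac{2p}{p+1}\,\mu\,U(v)\,,\quad\rho(v)\le\mu\,p\,(p-1)\,(v-1)^2\,,\quad V(v)\le2\,\mu\,p\,(p-1)\,(v-1)^2\,.
\]
Insert the first and third bounds in \eqref{GS}, and use \eqref{GS2}, \eqref{HP} and $\int B\,r^2\le\|r\|^2$. This gives
\[
\cL[f]\ge p\,(p-1)\Big(\tau_*-\frac{2b}p-8\,(\mu-1)\Big)\|r\|^2+\frac{2b}{p\,\mu}\,\cR[f|g]-C\,|\mathbf m|^2\,.
\]
The second bound, which implies $\cR[f|g]\le\mu\,p\,(p-1)\,\|r\|^2$, completes the proof.
\end{proof}

For a general $f\in\cH$ and a given $\lambda>1$, we shall use the notation
\[
X:=\cR[f|g]\,,\quad R_1:=\cR[f_1|g]\,,\quad\eps:=M[f_2]\,,\quad Y:=\int P\,f_2^{2p}\,.
\]
The function $\rho$ is positive and increasing on $(1,\infty)$, and $\rho(v)\sim v^{2p}$ at infinity. Hence $R_1\le X$ and $\eps\le Y\le C\,X$. For any $\theta>0$, we also have
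\begin{equation}\label{Comp}
X\le(1+\theta)\,R_1+C\,Y\,,\qquad X\le C\,R_1+(1+\theta)\,Y\,,\qquad M[f]-M[f_1]\le\theta\,R_1+C\,\eps\,.
\end{equation}
These three bounds follow from pointwise inequalities in $z=f/g-\lambda\ge0$, namely
\begin{gather*}
\rho(\lambda+z)\le(1+\theta)\,\rho(\lambda)+C\,z^{2p}\,,\qquad\rho(\lambda+z)\le C\,\rho(\lambda)+(1+\theta)\,z^{2p}\,,\\
(\lambda+z)^{2p}-\lambda^{2p}\le\theta\,\rho(\lambda)+C\,z^{2p}\,.
\end{gather*}
We can now prove the key estimate. It is important that the scale is fixed by $E[f]$, as in \eqref{Match}, and not by the second moment.

\begin{proposition}\label{Prop:Key}
For any $\eta\in(0,1)$, there are $\lambda>1$ and $X_0>0$ such that any $f\in\cH$ which satisfies \eqref{Match} and $\cR[f|g]\le X_0$ obeys
\[
\delta[f]\ge(1-\eta)\,\big(\tau_*\,R_1+\cJ[f_2]\big)\ge(1-\eta)\,\big(\tau_*\,R_1+K\,\eps^\gamma\big)\,.
\]
\end{proposition}

\begin{proof}
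Choose $\lambda$ so close to $1$ that Lemma~\ref{Lem:Low} applies with a constant at least $(1-\eta/3)\,\tau_*$. Let $v=f/g$ and $r=f_1/g-1$. By Lemmas~\ref{Lem:Split} and~\ref{Lem:Low}, and by the last bound in \eqref{Comp} with $\theta=\eta\,\tau_*/12$,
\begin{equation}\label{Pre}
\delta[f]\ge\cL[f_1]+\cJ[f_2]-4\,\big(M_*-M[f_1]\big)\ge\big(1-\tfrac{2\eta}3\big)\,\tau_*\,R_1+\cJ[f_2]-C\,\eps-C\,|\mathbf m|^2\,.
\end{equation}
Conditions \eqref{Match} read $\int(1,x)\,B\,(v^{2p}-1)=0$ and $\int P\,B\,(v^{p+1}-1)=0$. For $q=2p$ and $q=p+1$, we have the pointwise bound
\[
|v^q-1-q\,r|\le C\,\big(\rho(1+r)+(v-\lambda)_+^q\big)\,.
\]
Together with the Cauchy-Schwarz inequality and \eqref{CL}, it gives
\[
|\mathbf m|\le C\,\Big(R_1+\int\sqrt P\,f_2^{2p}+E[f_2]\Big)\le C\,\Big(R_1+\sqrt{\eps\,Y}+\eps^{\frac{N-2}n}\,Y^{\frac dn}\Big)\,.
\]
As $d\le N$, we have $(N-2)/n\ge\gamma/2$ and $d/n\le1/2$. For $X\le1$, it follows that
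\[
|\mathbf m|^2\le C\,X^{2d/n}\,(R_1+\eps^\gamma)\,,\qquad\eps\le C\,X^{1-\gamma}\,\eps^\gamma\,.
\]
Since $K\,\eps^\gamma\le\cJ[f_2]$, the last two terms in \eqref{Pre} are absorbed if $X_0$ is small.
\end{proof}

\section{Test functions}\label{Sec:Test}

\begin{lemma}\label{Lem:Bump}
Fix $\eta>0$ and consider a sequence of pairs $(t,\eps)$ with $0<t<R_*$, $\eps>0$ and $\eps^\gamma=o(t)$. From some rank on, there is $f\in\cN$ such that
\[
\cR[f]=t\,,\qquad\cD[f]\le\big(1+\eta+o(1)\big)\,K\,\se(t)^{-\nu}\,\eps^\gamma\,,\qquad f^{2p}=h^{2p}+u\,.
\]
Here $u\ge0$ has mass at most $\eps$ and is supported in $\{|x|^2\le(1+o(1))\,s(t)/\eps\}$. The function $h\in\mathfrak M$ satisfies $M[h]\le M_*$ and $h\le g$ on $\{|x|\ge5\}$. Moreover $\|h^{2p}-B\|_1\to0$ if $t\to0$.
\end{lemma}

\begin{proof}
Rescaling $g$ by \eqref{Hom} and truncating it, we find a radial function $\psi\in\cH$, supported in a ball of radius $L$, with $M[\psi]=1$ and $\cJ[\psi]\le(1+\eta)\,K$. Let $\psi_\eps$ be its image by \eqref{Hom} with $a=\eps^{1/N}$. Then $M[\psi_\eps]=\eps$ and $\cJ[\psi_\eps]=\eps^\gamma\cJ[\psi]$, while $E[\psi_\eps]$ and the second moment of $\psi_\eps^{2p}$ are $O(\eps^\gamma)$. For $z\in\R^d$, set
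\[
F:=\big(B+\psi_\eps(\cdot-z)^{2p}\big)^{\frac1{2p}}\,.
\]
The $\ell^{2p}$ norm on $\R^2$ is $1$-Lipschitz for the Euclidean norm, so that $G[F]\le4\,\Theta_*+G[\psi_\eps]$. We also have $E_*\le E[F]\le E_*+E[\psi_\eps]$. Using $4\,\nu\,\Theta_*/E_*=4b/(p+1)$, we obtain
\[
Q[F]\le\Big(1+\frac{G[\psi_\eps]}{4\,\Theta_*}\Big)\Big(1+\frac{E[\psi_\eps]}{E_*}\Big)^\nu=1+\big(1+o(1)\big)\,\frac{\cJ[\psi_\eps]}{4\,\Theta_*}\,.
\]
Let $f=c_0\,F_\sigma(\cdot+y)$, where $c_0^{2p}=M_*/(M_*+\eps)$, and where $\sigma$ and $y$ are chosen so that $f\in\cN$. The bound on $\cD[f]$ follows from Lemma~\ref{Lem:Resc} once $\cR[f]=t$ is ensured.

We have $f^{2p}=h^{2p}+u$ with $h=c_0\,g_\sigma(\cdot+y)$. The function $u$ is supported in a ball of radius $\sqrt\sigma\,L\,\eps^{-1/N}$, centered at a distance $\ell=\sqrt\sigma\,c_0^{2p}\,|z|$ from the origin. The conditions on the first and second moments give
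\[
|y|=\eps\,\ell/M_*\,,\qquad\Theta_*=\sigma\,\big(\Theta_*+O(\eps^\gamma)\big)+\eps\,\ell^2\,.
\]
As $E[f]=\sigma^{d/n}\,E_*\,(1+O(\eps^\gamma))$, we deduce that, uniformly in $z$,
\[
s\big(\cR[f]\big)=\Theta_*\,(1-\sigma)+O(\eps^\gamma)=\eps\,\ell^2+O(\eps^\gamma)\,.
\]
When $|z|$ goes from $0$ to $\infty$, $\cR[f]$ varies continuously from $O(\eps^\gamma)$ to $R_*$. We choose $z$ such that $\cR[f]=t$. Then $\eps\,\ell^2\sim\Theta_*\,(1-\sigma)\sim s(t)$ and $\eps^{-2/N}=\eps^\gamma/\eps=o(\ell^2)$, which locates the support of $u$.

Finally $|y|=O(\sqrt{\eps\,t})=o(1-\sigma)$, so that $\|h^{2p}-B\|_1\to0$ if $t\to0$. We have $h^{2p}\le\sigma^{N/2}\,(\sigma+|x+y|^2)^{-n/2}$ and, since $N/n\ge1/2$,
\[
\sigma+|x+y|^2-\sigma^{N/n}\,P\ge(1-\sigma)\,\big(\tfrac12\,|x|^2-2\,|x|-1\big)\,.
\]
The right-hand side is positive if $|x|\ge5$, and there $h\le g$.
\end{proof}

\begin{lemma}\label{Lem:Lin}
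For any $k>2$ and $A>0$, we have $\limsup_{t\to0_+}\Psi_k(t,A)/t\le\tau_*$.
\end{lemma}

\begin{proof}
By truncation and regularization, followed by a small correction of the $d+2$ moments, we can find $w\in C_c^\infty(\R^d)$ which satisfies the orthogonality conditions and is almost optimal in \eqref{HP}. For small $a>0$, the function $f=g\,(1+2\,p\,a\,w/P)^{1/(2p)}$ belongs to $\cN$, and $\cA_k[f]=O(a)$. A Taylor expansion in \eqref{GS}, combined with \eqref{GS2}, gives
\begin{align*}
\delta[f]&=a^2\,p\,(p-1)\Big[\,\frac4n\int|\nabla w|^2B-4\int w^2P^{-1}B\Big]+O(a^3)\,,\\
\cR[f]&=a^2\,p\,(p-1)\int w^2P^{-1}B+O(a^3)\,.
\end{align*}
By continuity in $a$, all small values of $\cR[f]$ are reached.
\end{proof}

\section{Proofs of Theorems~\ref{Thm:1} and~\ref{Thm:2} and of Corollary~\ref{Cor}}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:1}]
Lemma~\ref{Lem:Resc} gives the lower bound. Lemma~\ref{Lem:Bump}, with $t$ fixed and $\eps\to0$, gives the upper bound. The power series of $\varphi$ has nonnegative coefficients and starts with $C_*\,t^2$, and $\varphi\equiv0$ if $p$ is critical.
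\end{proof}

The lower bounds in Theorem~\ref{Thm:2} rest on two propositions. In both, $f\in\cN$, $t=\cR[f]>0$ and $\cA_k[f]\le A<\infty$. The quantities $\eps_*$ and $\omega=\omega_k$ are given by \eqref{omega}, so that
\begin{equation}\label{es}
A^{2/k}\,\eps_*^{1-2/k}=s(t)\,.
\end{equation}

\begin{proposition}\label{Prop:Small}
There is $t_0>0$ such that $\cD[f]\ge c\,\min\{t,\eps_*^\gamma\}$ if $t\le t_0$. Moreover, along any sequence such that $t\to0$,
\begin{enumerate}
\item[(a)] if $\omega=o(t)$, then $\cD[f]\ge(1-o(1))\,\omega$,
\item[(b)] if $t=o(\omega)$, then $\cD[f]\ge(1-o(1))\,\tau_*\,t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eta,\theta\in(0,1)$ and let $\tilde f=f_\sigma$ be as in Lemma~\ref{Lem:Resc}. The quantities $X$, $R_1$, $\eps$ and $Y$ now refer to $\tilde f$. As $t\to0$, we have $\sigma\to1_+$ and $X=\sigma\,s(t)\sim t$. For $t$ small, Proposition~\ref{Prop:Key} applies and gives
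\begin{equation}\label{Use}
\cD[f]\ge\delta[\tilde f]\ge(1-\eta)\,(\tau_*\,R_1+K\,\eps^\gamma)\,.
\end{equation}
For $t$ small, we also have $g_\sigma\le\sigma^{N/(4p)}g\le\lambda\,g$, and therefore $\tilde f_2^{2p}\le(f_\sigma^{2p}-g_\sigma^{2p})_+$. The moment of order $k$ of the right-hand side is at most $\sigma^{k/2}A$. By H\"older's inequality and \eqref{es},
\[
Y\le\eps+\sigma\,A^{2/k}\,\eps^{1-2/k}=\eps+X\,(\eps/\eps_*)^{1-2/k}\,.
\]
Hence \eqref{Comp} yields
\begin{align}
X&\le C\,(R_1+\eps)+(1+\theta)\,X\,(\eps/\eps_*)^{1-2/k}\,,\label{A}\\
X&\le(1+\theta)\,R_1+C\,\eps+C\,X\,(\eps/\eps_*)^{1-2/k}\,.\label{B}
\end{align}
By \eqref{A}, either $R_1+\eps\ge c\,X$ or $\eps\ge c\,\eps_*$. Since $\eps\le C\,\eps^\gamma$, the first claim follows from \eqref{Use}.

In case (a), we may assume that $\cD[f]\le\omega=o(t)$. Then $R_1+\eps=o(X)$, and \eqref{A} gives $\eps\ge(1-o(1))\,(1+\theta)^{-k/(k-2)}\,\eps_*$.

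In case (b), we may assume that $\cD[f]\le\tau_*\,t$. Then $\eps^\gamma=O(t)$, so that $\eps=o(t)$ and $\eps=o(\eps_*)$. Now \eqref{B} gives $R_1\ge(1-o(1))\,t/(1+\theta)$.

In both cases we conclude by \eqref{Use}, since $\eta$ and $\theta$ are arbitrary and $\se(t)\to1$.
\end{proof}

For larger entropies we need the concentration-compactness theorem of P.-L.~Lions \cite{L84,L85}; see also \cite[Chapter~1]{BDNS}. If $f_j\in\cH$, $M[f_j]=M_*$ and $\delta[f_j]\to0$, then $\|f_j-h_j\|_{2p}\to0$, where $h_j$ is a translate of $g$ in the subcritical case and a translate of some $g_{\sigma_j}$ in the critical case.

\begin{proposition}\label{Prop:Large}
Along any sequence such that $\inf t>0$ and $\cD[f]\to0$, we have $\cD[f]\ge(1-o(1))\,\omega$.
\end{proposition}

\begin{proof}
Since $\delta[\tilde f]=\se^\nu\,\cD[f]\to0$, Lions' theorem applies to $\tilde f$. The deficit is invariant under translations, and also under dilations if $p$ is critical, so Lemma~\ref{Lem:DG} can be used with the resulting profile in place of $g$. Undoing the dilation, we obtain $h=g_\varsigma(\cdot-y)$ such that $\|f-h\|_{2p}\to0$ and
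\begin{equation}\label{Up}
K\,\eps^\gamma\le(1+o(1))\,\se^\nu\,\cD[f]\,,\qquad\text{where}\quad\eps:=M[\phi]\,,\quad\phi:=(f-3\,h)_+\,.
\end{equation}
The measures $f^{2p}dx$ are tight and $\|f^{2p}-h^{2p}\|_1\to0$. Hence $\varsigma$ and $|y|$ are bounded from above, and the second moments of $h^{2p}$ are bounded. By the Cauchy-Schwarz inequality, $M_*\,y=\int x\,(h^{2p}-f^{2p})\to0$. By \eqref{CL} applied to $|f-h|$, we have $E[f]-E[h]\to0$, that is, $\se-\varsigma^{d/n}\to0$. Consequently
\[
s(t)=\int|x|^2\,(f^{2p}-h^{2p})+o(1)\,.
\]
Fix $\theta>0$ and $\ell\ge1$. The ball $\{|x|\le\ell\}$ contributes $o(1)$ to this integral. Outside of it, we use
\[
f^{2p}\le(1+\theta)\,\phi^{2p}+C\,h^{2p}\le(1+\theta)\,(\phi^{2p}-B)_++C\,(h^{2p}+B)\,.
\]
The function $(\phi^{2p}-B)_+$ has mass at most $\eps$, and its moment of order $k$ is at most $A$. By H\"older's inequality,
\[
s(t)\le o(1)+C\,\ell^{2-N}+(1+\theta)\,A^{2/k}\,\eps^{1-2/k}\,,
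\]
where $C$ does not depend on $\ell$. Recall that $\inf s(t)>0$. Taking $\ell$ large and then $\theta$ small, we deduce from \eqref{es} that $\eps\ge(1-o(1))\,\eps_*$. We conclude by \eqref{Up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:2}]
(i) We may assume that $A=\cA_k[f]$ is finite. For $t\le t_0$, the claim is contained in Proposition~\ref{Prop:Small}, because $s(t)\ge d\,t/n$. If it failed for $t\ge t_0$, there would be a sequence along which $\cD[f]=o\big(\min\{1,A^{-2\gamma/(k-2)}\}\big)$. This contradicts Proposition~\ref{Prop:Large}.

Next we prove that $\Psi_k(t,A)\le(1+o(1))\,\omega$ in two regimes: $t\to0$ with $A$ fixed and $k<N$, and $A\to\infty$ with $t$ fixed. In both, $\omega=o(t)$. Let $f$ be given by Lemma~\ref{Lem:Bump} with $\eps=\eps_*(t,(1-\eta)\,A)$ and $\eta\in(0,1)$. Then
\[
\cA_k[f]\le5^k\,\|(h^{2p}-B)_+\|_1+(1+o(1))\,s(t)^{k/2}\,\eps^{1-k/2}\,.
\]
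The first term is $o(A)$ in both regimes, and the second one is $(1-\eta+o(1))\,A$. Thus $f$ is eventually admissible, and the upper bound follows because $\eta$ is arbitrary.

(ii) If $k<N$, then $\alpha>1$ and $\omega\sim K\,A^{-2\gamma/(k-2)}\,t^\alpha=o(t)$. The lower bound is Proposition~\ref{Prop:Small}\,(a). If $k>N$, then $\alpha<1$ and $t=o(\omega)$, and we use Proposition~\ref{Prop:Small}\,(b) and Lemma~\ref{Lem:Lin}. If $k=N$, we use (i) and Lemma~\ref{Lem:Lin}.

(iii) By the upper bound, almost minimizers satisfy $\cD[f]\to0$ as $A\to\infty$. Proposition~\ref{Prop:Large} gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
By Theorem~\ref{Thm:2}, the infimum of $\delta$ at level $t$, which is $\varphi(t)+\Psi_k(t,A)$, is bounded from below by a multiple of $C_*\,t^2+t^{\max\{1,\alpha\}}$ on $(0,R_*)$. It is bounded from above by another multiple of this quantity for small $t$. Finally, $\alpha=2$ for $k=4N/(N+2)$ and $\alpha=1$ for $k=N$.
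\end{proof}

\section{Proof of Theorem~\ref{Thm:3}}\label{Sec:Tail}

Under a tail condition, H\"older's inequality has to be replaced by a localization on thin annuli.

\begin{lemma}\label{Lem:Loc}
Let $\theta\in(0,1/2)$ and $\phi\in\cH$. Assume that $\int_{P\ge r^2}\phi^{2p}\le\mathsf a\,r^{-N}$ for all $r>0$. Then
\[
\int P\,\phi^{2p}\le\frac{\exp\theta}{1-2\,\theta}\,\frac{\mathsf a^{2/N}}K\,\Big(\cJ[\phi]+C_\theta\int\frac{\phi^2}P\Big)\,,
\]
where $C_\theta$ depends only on $\theta$ and $p$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[\theta,1-\theta]$. For $z\in\R$, let $\chi_z:=\chi(\theta^{-1}\log P-z)$ and $m_z:=M[\chi_z\,\phi]$. At every point $x$, we have $1-2\,\theta\le\int_\R\chi_z^q\,dz\le1$ for $q>0$, $\int_\R\chi_z\nabla\chi_z\,dz=0$ and $(p-1)^2\int_\R|\nabla\chi_z|^2\,dz\le C_\theta/P$. By \eqref{GNS},
\[
K\int_\R m_z^\gamma\,dz\le\int_\R\cJ[\chi_z\,\phi]\,dz\le\cJ[\phi]+C_\theta\int\frac{\phi^2}P\,.
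\]
On the support of $\chi_z$ we have $\theta\,z\le\log P\le\theta\,(z+1)$, so that $m_z^{2/N}\le\mathsf a^{2/N}\exp(-\theta\,z)$. Since $\gamma+2/N=1$,
\[
(1-2\,\theta)\int P\,\phi^{2p}\le\int_\R\exp\big(\theta\,(z+1)\big)\,m_z\,dz\le\mathsf a^{2/N}\exp\theta\int_\R m_z^\gamma\,dz\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:3}]
For the upper bound, let $A\to\infty$, $t=1/A$ and $k=N$, and apply Lemma~\ref{Lem:Bump} with $\eps=\eps_*(t,(1-\eta)\,A)$. This is allowed because $\eps^\gamma=s(t)\,((1-\eta)\,A)^{-2/N}=o(t)$. We have
\[
\sA[f]\le5^NM_*+\sA[g]+(1-\eta+o(1))\,A\le A
\]
for $A$ large. Moreover $\varphi(t)=O(t^2)=o(t\,A^{-2/N})$, since $N>2$. As $\eta$ is arbitrary, this proves that $\limsup_{A\to\infty}A^{2/N}\zeta(A)\le K$.

For the lower bound, it is enough to consider a sequence with $A\to\infty$, $f\in\cN$, $\sA[f]\le A$, $t=\cR[f]>0$ and $\delta[f]\le2\,K\,A^{-2/N}\,t$. Since $\delta[f]\ge C_*\,t^2$ with $C_*>0$, we have $t\to0$. Fix $\eta,\theta\in(0,1/2)$. Proposition~\ref{Prop:Key} applies to $\tilde f$ and gives $R_1=o(t)$ and $\cJ[\tilde f_2]\le\delta[f]/(1-\eta)$.

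For a fixed $L\ge1$, let $\phi:=(\tilde f_2-L\,g)_+=(\tilde f-(\lambda+L)\,g)_+$. Lemma~\ref{Lem:Split} gives $\cJ[\phi]\le\cJ[\tilde f_2]$. Where $\phi>0$, we have $1/P=g^{p-1}\le L^{1-p}\,\tilde f_2^{\,p-1}$. Since $b>0$, it follows that
\[
\int\frac{\phi^2}P\le\frac{p+1}{4\,b}\,L^{1-p}\,\cJ[\tilde f_2]\,.
\]
For $v\ge\lambda$, we have $\rho(v)\le C\,\rho(\lambda)+(1+\theta)\,(v-\lambda-L)_+^{2p}$, and hence
\[
(1+o(1))\,t=\cR[\tilde f|g]\le C\,R_1+(1+\theta)\int P\,\phi^{2p}\,.
\]
For $A$ large, the hypothesis of Lemma~\ref{Lem:Loc} holds with $\mathsf a=(\sigma/(1-\theta))^{N/2}A$. Indeed, if $r^2\ge1/\theta$, then $P\ge r^2$ implies $|x|^2\ge(1-\theta)\,r^2$, and $\sA[\tilde f]\le\sigma^{N/2}A$. If $r^2<1/\theta$, it suffices to use $M[\phi]\le M_*$. Collecting these estimates and using $\sigma\to1$, we get
\[
(1-o(1))\,t\le\frac{(1+\theta)\,\exp\theta}{(1-2\,\theta)\,(1-\theta)\,(1-\eta)}\,\Big(1+\frac{p+1}{4\,b}\,C_\theta\,L^{1-p}\Big)\,\frac{A^{2/N}}K\,\delta[f]\,.
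\]
The result follows by taking $L$ large and then $\theta$ and $\eta$ small.
\end{proof}

\section{Concluding remarks}

\noindent(i) \emph{Entropy production.} For $f\in\cN$, an integration by parts gives
\[
\mathcal I[f]:=\int\big|(p-1)\,\nabla f+2\,x\,f^p\big|^2=4\,\cR[f]+\delta[f]\,.
\]
Up to a common factor, $\cR$ and $\mathcal I$ are the entropy and the entropy production of the rescaled fast diffusion equation with exponent $(p+1)/(2p)$. Our results thus describe the optimal improvements of $\mathcal I\ge4\,\cR$ relative to the best matching Barenblatt profile.

\smallskip\noindent(ii) \emph{Ordinary moments.} If $k<N$, Theorem~\ref{Thm:2}\,(ii) is unchanged when the constraint is replaced by $\int|x|^kf^{2p}\le A+\int|x|^kB$. Indeed, by dominated convergence, $\int|x|^k\,(B-f^{2p})_+\to0$ as $\cR[f]\to0$. In Lemma~\ref{Lem:Bump}, we have $\int|x|^kh^{2p}\to\int|x|^kB$ as $t\to0$.

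\smallskip\noindent(iii) \emph{What is not determined.} For $k=N$ and $A$ fixed, the two mechanisms have comparable costs, and we obtain $\Psi_N(t,A)$ for small $t$ only up to constants. The constant $\kappa$ in Theorem~\ref{Thm:2}\,(i) is not explicit, because Proposition~\ref{Prop:Large} uses compactness. For subcritical $p$, no compactness is needed for the weaker inequality obtained by dropping $\varphi$, since $\delta\ge\varphi(t_0)$ if $\cR\ge t_0$. Finally, the critical case is not covered by Theorem~\ref{Thm:3}.

\appendix
\section{Computation of the constants}\label{Sec:App}

From $\int P^{-a}=\pi^{d/2}\,\Gamma(a-d/2)/\Gamma(a)$ and $g^{p+1}=P\,B$, we get
\[
M_*=\pi^{\frac d2}\,\frac{\Gamma(N/2)}{\Gamma(n/2)}\,,\qquad E_*=\frac{n-2}{N-2}\,M_*\,,\qquad\Theta_*=\frac d{N-2}\,M_*\,.
\]
Since $(p-1)\,\nabla g=-\,2\,x\,g^p$, we have $G[g]=4\,\Theta_*$. The exponents satisfy
\[
\frac{2p}{p+1}=\frac n{n-2}\,,\quad\frac{4b}{p+1}=\frac{4\,(N-d)}{n-2}\,,\quad\frac{8N}n=4+\frac{2b}p\,,\quad(p-1)^2=\frac{4\,p\,(p-1)}n\,.
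\]
As a consequence,
\[
\tfrac{2p}{p+1}\,E_*=R_*\,,\quad\tfrac{4b}{p+1}\,E_*=4\,\nu\,\Theta_*\,,\quad\cJ[g]=\tfrac4\gamma\,M_*=K\,M_*^\gamma\,,\quad C_*=\frac{2\,\nu\,(\nu+1)\,\Theta_*}{R_*^2}\,.
\]

For subcritical $p$, the deficit in \cite{DT13} is $\int|\nabla f|^2+\int f^{p+1}-\mathsf K_{p,d}\,M[f]^\gamma$, and the remainder is $\mathsf C_{p,d}\,\cR[f]^2/M[f]^\gamma$. By \eqref{Hom}, one can assume that $M[f]=M_*$. The normalization then prescribes the second moment $\sigma_*\,\Theta_*$, where $\sigma_*$ is the scale at which this deficit vanishes. According to the relation in \cite[Section~6]{DT13}, it is given by $\sigma_*^{N/n}=4b/\big((p+1)\,(p-1)^2\big)$.

The deficit of $f_{\sigma_*}$ is $(p-1)^{-2}\,\sigma_*^{-\nu d/n}\,\delta[f]$, and $\cR[f_{\sigma_*}]=\sigma_*^{d/n}\,\cR[f]$. The center of mass is not fixed in \cite{DT13}, but this makes no difference. Without centering, we still have $\cR[f]\le\cR[f|g]$ and $\delta[f]\ge\varphi(\cR[f|g])$, and $\varphi$ is increasing. By Theorem~\ref{Thm:1}, the optimal value of $\mathsf C_{p,d}$ is therefore
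\[
\frac{C_*\,M_*^\gamma}{(p-1)^2\,\sigma_*}=\frac{\big(d-p\,(d-4)\big)\,\big(d-p\,(d-2)\big)\,\big(d+2-p\,(d-2)\big)}{4\,d\,p^2\,(p-1)^3}\;\frac{M_*^{\gamma-1}}{\sigma_*}\,.
\]
This is $\frac{4p}{d\,(p-1)}$ times the value found in \cite[Appendix~A]{DT13}.

\end{document}
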